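\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\jj}{\mathbf j}
\newcommand{\gs}{\mathsf s}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
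\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Factorial Divergence of the Magnusian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graph coefficients of the Magnusian, the logarithm of an evolution or
scattering operator, are known in closed form. We study whether the resulting
series can be summed. In every four-dimensional scalar theory with a nonzero
homogeneous quartic interaction, with any number of fields and arbitrary
masses, it diverges on the one-particle space already at tree level, where the
ordinary perturbation series converges. Its $n$th term has norm at most
$(Cn)^n$, and at least $(cn/\log n)^n$ for infinitely many $n$. No resummation
repairs this: for a stable interaction, the classical scattering map is not the
time-one map of any smooth Hamiltonian vanishing to fourth order at the vacuum.

We also prove the long-expected divergence of the Floquet--Magnus expansion in
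the thermodynamic limit. For the kicked Ising model on $\ZZ^d$, the radius of
convergence is positive only in the trivial and free-fermion cases. It vanishes
for almost every nearest-neighbor harmonic or two-step drive, and for $d\ge2$
the known factorial upper bound has the optimal exponent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Physics motivation}
Let $U$ solve $\dot U=\lambda A(t)U$ on a time interval, starting from the
identity. Its logarithm at the final time is the Magnus series
$\sum_{n\ge1}\lambda^n\Omega_n$ \cite{Magnus}. Each term is an integral of
nested commutators, and it can be written as \cite{MP,Str87}
\begin{equation}\label{eq:MPS}
 \Omega_n=\int_{t_1>\dots>t_n}\sum_{\sigma\in S_n}
 \frac{(-1)^{k(\sigma)}}{n\binom{n-1}{k(\sigma)}}\,
 A(t_{\sigma_1})\cdots A(t_{\sigma_n})\,dt_1\cdots dt_n,
\end{equation}
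where $k(\sigma)$ counts descents. In scattering theory the operator
$\chi=i\hbar\log S$ is called the Magnusian. Its appeal is that it has a
classical limit, whose Hamiltonian flow is meant to carry incoming data to
outgoing data in unit time \cite{DPV,KKKL}.

The formal theory is now well developed. The Magnusian is a sum over graphs.
The weights of trees are the Murua coefficients \cite{Murua,KKKL}, and loop
graphs were treated in \cite{BBPTV,Diagrammar}. Guo, Kim, Kim, Kim, Lee and Li
\cite{Hopf} identified all the weights with one Hopf-algebraic function
$\omega_c$ and gave a closed formula for it. The classical limit of Magnus
amplitudes and their construction by unitarity are studied in
\cite{Classical,Unitarity}.

These works proceed order by order. The purpose of this paper is to decide
whether there is a function behind the series. The standard criterion
$|\lambda|\int\|A\|\,dt<\pi$ \cite{MN} does not help, because $A$ is unbounded
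in a field theory and grows with the volume in a many-body system. We answer
the question negatively in both settings.

\subsection{The scattering Magnusian}
Consider scalar fields on $\RR^{1+3}$ with arbitrary masses and a homogeneous
quartic potential $\lambda V$. The classical scattering map $\cS_\lambda$ is
analytic near the origin of the one-particle space, so its tree expansion
converges. Let $\sum\lambda^n\chi_n$ be the tree Magnusian. For every $V\ne0$
we prove
\begin{equation}\label{eq:intro-growth}
 \|\chi_n\|\le(Cn)^n\ \text{ for all }n,
 \qquad
 \|\chi_n\|\ge\Bigl(\frac{cn}{\log n}\Bigr)^n\ \text{ for infinitely many }n;
\end{equation}
see Theorem~\ref{thm:growth}. In this class, the tree Magnusian therefore
converges only for free fields.

One might still hope that the series is asymptotic to a true generator.
Theorem~\ref{thm:no-generator} excludes this: if $\lambda V$ takes a positive
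value, then no $C^4$ function with leading term $\chi_1$ is invariant under
$\cS_\lambda$. Both results follow from the estimate
\begin{equation}\label{eq:intro-defect}
 \sup|f\circ\cS_\lambda-f|\ge\lambda^{C/\lambda},
\end{equation}
valid for all small $\lambda>0$ and every $f$ that is $C^3$-close to $\chi_1$
(Theorem~\ref{thm:defect}).

Logarithms of maps close to the identity are a classical subject. Baker
\cite{Baker} proved divergence results in one complex variable, and upper
bounds like the one in \eqref{eq:intro-growth} are standard for symplectic
maps \cite{BeGi}. Our lower bound uses three known ideas. The first is the
description of massless scattering as an evolution on $\RR\times S^3$, due to
Baez, Segal and Zhou \cite{BSZ}. The second is Poincar\'e's use of resonances
to obstruct first integrals \cite{Poincare}. The third is the evaluation of
higher variational equations by residues in complex time, as in \cite{MRS}.
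The new input is a sequence of resonances of order three between the
homogeneous solution and spherical harmonics of degree comparable to
$1/\lambda$. Their coefficients are smaller than every power of $\lambda$,
and we bound them from below by an exact residue calculation.

\subsection{Driven spin systems}
For a periodically driven lattice system, $\lambda$ is the period and
\eqref{eq:MPS} is the Floquet--Magnus expansion. Kuwahara, Mori and Saito
\cite{KMS} bounded its $n$th term by $C^nn!$ per site, a bound that underlies
the theory of prethermalization \cite{HMAD}. The series is widely expected to
have zero radius of convergence for generic interacting systems; see \cite{DR}
and the discussion in \cite{Haga}. The arguments that we know for this are
heuristic or numerical.

Let $[\Omega_n]$ be the largest modulus of the coefficient of a Pauli string
in $\Omega_n$, and put
\begin{equation}\label{eq:exponent}
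 \gs:=\limsup_{n\to\infty}\frac{\log[\Omega_n]}{n\log n}.
\end{equation}
If $\gs>0$, the radius of convergence is zero. For the kicked Ising model
\begin{equation}\label{eq:kicked}
 U=\exp\Bigl(-i\lambda g_0\sum_xX_x\Bigr)
   \exp\Bigl(-i\lambda J_0\sum_{\langle xy\rangle}Z_xZ_y
             -i\lambda h_0\sum_xZ_x\Bigr)
\end{equation}
on $\ZZ^d$ we obtain
\[
 \gs\ge\tfrac17\quad(d=1,\ J_0g_0h_0\ne0),
 \qquad
 \gs=1\quad(d\ge2,\ J_0g_0\ne0),
\]
and a positive radius in all remaining cases. This is
Corollary~\ref{cor:kicked}. Theorem~\ref{thm:lattice} treats general time
dependence and the XYZ model, and Corollary~\ref{cor:generic} treats almost
every drive.

Lyons and Sidorova \cite{LS} asked when the universal Magnus series has a
\emph{finite} radius of convergence. Following work of Boedihardjo, Geng and
Wang \cite{BGW}, Boguslavskaya \cite{Bog} answered that question for paths of
bounded variation. Our mechanism turns a finite radius into a \emph{zero}
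radius: if the graph coefficients of paths decay only exponentially, then
those of combs grow like a power of $n!$ (Proposition~\ref{prop:comb}).
Following selected Pauli strings through nested commutators is a familiar
method for static Hamiltonians, where it yields operator growth bounds
\cite{Bouch,Cao} and the absence of local conserved quantities
\cite{Chiba,ST}. The additional difficulty here is the cancellation caused by
the signs in \eqref{eq:MPS}.

\subsection{Further consequences and scope}
The lower bound in \eqref{eq:intro-growth} passes to the quantum Magnusian
(Remark~\ref{rem:quantum}). We also find that the Murua coefficients grow
almost factorially even on trees of valence at most three in which every
vertex is a source or a sink (Remark~\ref{rem:murua}).

We do not treat cubic couplings, gauge theory or gravity. For massive fields
our obstruction lies at high frequency, so it does not settle convergence
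under an energy cutoff. We also leave open the logarithmic gap in
\eqref{eq:intro-growth} and the exact value of $\gs$ for chains.

\subsection{Organization}
Section~\ref{sec:scattering} defines the tree Magnusian and states the
theorems about it. Sections~\ref{sec:conformal} and~\ref{sec:resonance} pass
to $\RR\times S^3$ and compute the resonance, and Section~\ref{sec:proofs}
completes the proofs. Sections~\ref{sec:combs} and~\ref{sec:floquet} treat
graph coefficients and spin systems, and can be read independently. The
letters $c,C$ denote positive constants whose values may change from line to
line.

\section{Scattering map and tree Magnusian}\label{sec:scattering}

We construct $\cS_\lambda$ and its formal generator, and state the three
results on field theory.

\subsection{Scattering map}
Let $V$ be a real homogeneous quartic polynomial on $\RR^{N_f}$ and let $m$ be
a diagonal matrix of nonnegative masses. The field equation is
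\begin{equation}\label{eq:field}
 (\partial_t^2-\Delta+m^2)\phi+\lambda\nabla V(\phi)=0
 \qquad\text{on }\RR^{1+3}.
\end{equation}
Put $D=(m^2-\Delta)^{1/2}$ and encode Cauchy data by
$\psi=D^{1/2}\phi(0)+iD^{-1/2}\partial_t\phi(0)$. The \emph{one-particle
space} is $\cH=L^2(\RR^3;\CC^{N_f})$; its elements label the coherent states
in Fock space. We regard $\cH$ as a real Hilbert space, with open balls $B_r$
about the origin, and write $\jj$ for multiplication by $i$. The Hamiltonian
vector field of a function $f$ is $-\jj\nabla f$.

The free solution and the retarded propagator are
\[
 E\psi=\re\bigl(D^{-1/2}e^{-itD}\psi\bigr),
 \qquad
 \cG F(t)=\int_{-\infty}^tD^{-1}\sin\bigl((t-s)D\bigr)F(s)\,ds.
\]
Thus $E^*F=\int e^{itD}D^{-1/2}F(t)\,dt$ and $E\jj E^*=\cG-\cG^*$.
Strichartz's estimates for the wave and Klein--Gordon equations \cite{Str77}
state that
\[
 E:\cH\to L^4(\RR^{1+3}),\qquad \cG:L^{4/3}(\RR^{1+3})\to L^4(\RR^{1+3})
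\]
are bounded. By scaling, the bounds are uniform in the masses. Define
\begin{equation}\label{eq:S}
 \phi=E\psi-\lambda\cG\nabla V(\phi),
 \qquad
 \cS_\lambda\psi=\psi-\lambda\jj E^*\nabla V(\phi).
\end{equation}
For small $|\lambda|$ and $\|\psi\|<4$, the first equation is solved by
contraction in a fixed large ball of $L^4$. The same iteration works for
complex $\lambda$ and for $\psi$ in the complexification of $\cH$. Hence
$\cS_\lambda\psi$ is holomorphic in $(\lambda,\psi)$, as is well known
\cite{CG}, and
\begin{equation}\label{eq:S-bounds}
 \|\cS_\lambda\psi-\psi\|\le C|\lambda|,
 \qquad
 \cS_\lambda(r\psi)=r\,\cS_{\lambda r^2}(\psi).
\end{equation}
The second identity defines $\cS_\lambda$ near the origin for every $\lambda$.

\subsection{Tree Magnusian}
The map $\cS_\lambda$ is symplectic. Indeed, put $q=\nabla^2V(\phi)$ and
$T=q(1+\lambda\cG q)^{-1}$. Then $d\cS_\lambda=1-\lambda\jj E^*TE$, and
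$T^*-T=\lambda T^*(\cG-\cG^*)T$ gives $d\cS_\lambda^*\,\jj\,d\cS_\lambda=\jj$.

The coefficient of $\lambda^n$ in the iterate $\cS_\lambda^k$ is a polynomial
in $k$ of degree at most $n$. These polynomials interpolate the iterates by a
formal symplectic flow, whose generator is
\begin{equation}\label{eq:generator}
 \sum_{j\ge1}\frac1j\sum_{k=0}^j(-1)^{k-1}\binom jk\cS_\lambda^k
 =-\jj\nabla\chi,
 \qquad
 \chi=\sum_{n\ge1}\lambda^n\chi_n.
\end{equation}
Here $\chi_n$ is a continuous homogeneous polynomial of degree $2n+2$ on
$\cH$, and
\[
 \chi_1(\psi)=\int V(E\psi)\,d^4x,\qquad \chi\circ\cS_\lambda=\chi
\]
as formal series in $\lambda$. We call $\chi$ the \emph{tree Magnusian}. It is
the series computed by the Murua-weighted trees of \cite{KKKL,BBPTV}, although
we only use \eqref{eq:generator}. Put $\|\chi_n\|=\sup_{B_1}|\chi_n|$.

\subsection{Main theorems}

\begin{theorem}[Failure of conservation]\label{thm:defect}
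Suppose that $V$ takes a positive value. There are $\eta,\lambda_0,C>0$ such
that, if $0<\lambda<\lambda_0$ and $\|f-\chi_1\|_{C^3(B_1)}\le\eta$, then
\[
 \sup_{B_{1/2}}|f\circ\cS_\lambda-f|\ge\lambda^{C/\lambda}.
\]
\end{theorem}

\begin{theorem}[Nonexistence of a generator]\label{thm:no-generator}
Suppose that $V$ takes a positive value, and let $\lambda>0$. No $C^4$
function $f$ near $0\in\cH$ satisfies both $f\circ\cS_\lambda=f$ and
$f=\chi_1+o(\|\psi\|^4)$. In particular, $\cS_\lambda$ is not the time-one map
of any $C^4$ Hamiltonian that is $O(\|\psi\|^4)$ at the origin.
\end{theorem}

\begin{theorem}[Factorial divergence]\label{thm:growth}
For every $V\ne0$, the bounds \eqref{eq:intro-growth} hold. Moreover,
\[
 \limsup_{n\to\infty}\frac{\log|\chi_n(\psi)|}{n\log n}=1
\]
for all $\psi$ in a residual subset of $\cH$.
\end{theorem}

The three proofs are given in Section~\ref{sec:proofs}.

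\section{Conformal compactification}\label{sec:conformal}

From here until Subsection~\ref{subsec:masses} we take one massless field with
$V=\phi^4/2$, and $\lambda>0$ is small. We show that $\cS_\lambda^2$ is
conjugate to the time-$2\pi$ map of an autonomous flow. This is essentially
contained in \cite{BSZ}; we give a short proof in the form we need.

\subsection{The equation on the cylinder}
Let $R$ be the polar angle on $S^3$. The map
$T\pm R=2\arctan(t\pm|x|)$ sends Minkowski space conformally onto
$\cD=\{|T|+R<\pi\}\subset\RR\times S^3$, with conformal factor
$\Theta=\cos T+\cos R$. The half-spaces $\pm t>0$ go to
$\cD_\pm=\cD\cap\{\pm T>0\}$. Under $\phi=\Theta u$, the field equation becomes
\begin{equation}\label{eq:cylinder}
 \partial_T^2u+\Lambda^2u+2\lambda u^3=0,
 \qquad \Lambda=(1-\Delta_{S^3})^{1/2}.
\end{equation}
The operator $\Lambda$ has eigenvalue $\ell$ on the space $\mathcal Y_\ell$ of
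spherical harmonics of degree $\ell-1$, for $\ell\ge1$. At $t=0$ we have
$\partial_t\phi=\Theta^2\partial_Tu$, and the conformal covariance of the
half-Laplacian \cite{Branson} reads
$(-\Delta)^{1/2}(\Theta u)=\Theta^2\Lambda u$. Thus $\cH$ is identified, with
its symplectic form, with the space of data $z=(u,\dot u)$ on $S^3$ for which
\[
 \|z\|_\cH^2=\|\Lambda^{1/2}u\|_2^2+\|\Lambda^{-1/2}\dot u\|_2^2<\infty.
\]
It contains the energy space $\cE$, with
$\|z\|_\cE^2=\|\Lambda u\|_2^2+\|\dot u\|_2^2\ge\|z\|_\cH^2$.

Let $\Phi_T$ be the flow of \eqref{eq:cylinder} on $\cE$, and $\Phi_T^0$ the
free flow. The flow $\Phi_T$ commutes with $O(4)$ and conserves
\[
 H(z)=\tfrac12\|z\|_\cE^2+\tfrac\lambda2\int_{S^3}u^4.
\]
Since $u\mapsto u^3$ is a bounded cubic map from $H^1(S^3)$ to $L^2(S^3)$,
Picard iteration gives $\Phi_T=\Phi^0_T+O(\lambda)$ in the $C^3$ norm on the
unit ball of $\cE$, uniformly on bounded time intervals.

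Put $\zeta(T,y)=(T+\pi,-y)$. By the parity of spherical harmonics, every free
solution satisfies $w\circ\zeta=-w$. Hence
\[
 F:=\Phi^0_{-\pi}\Phi_\pi
\]
sends the data of a solution $u$ to those of the solution $-u\circ\zeta$, and
$F^2=\Phi_{2\pi}$.

\subsection{Scattering as a finite-time evolution}

\begin{lemma}\label{lem:conjugacy}
There is a map $W$ from the unit ball of $\cE$ to $\cE$ such that
$W=\mathrm{id}+O(\lambda)$ in $C^3$ and
$\cS_\lambda Wz=WFz$ for $\|z\|_\cE<1/2$.
\end{lemma}

\begin{proof}
Let $u$ be the solution with data $z$. For a bounded region $\mathcal R$ of
the cylinder, put
\[
 \cN_{\mathcal R}(u)=\int\Phi^0_{-T}\bigl(0,2\cdot\mathbf 1_{\mathcal R}u^3\bigr)\,dT\in\cE.
\]
If $w_\xi$ is the free solution with data $\xi$, then
$\langle\cN_{\mathcal R}(u),\jj\xi\rangle_\cH=2\int_{\mathcal R}u^3w_\xi$.
Since $E\xi=\Theta w_\xi$ and the volume form of the cylinder is
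$\Theta^4d^4x$, this gives
\[
 \cN_{\cD_\pm}(u)=2\jj E^*(\mathbf 1_{\pm t>0}\,\phi^3),
 \qquad
 \cN_{\mathcal R}(-u\circ\zeta)=\cN_{\zeta\mathcal R}(u).
\]
Define $Wz=z+\lambda\cN_{\cD_-}(u)$. The estimate on $W$ is immediate, and by
continuity it suffices to prove the identity for smooth $z$.

The function $\phi=\Theta u$ is then a smooth solution of \eqref{eq:field},
and $\|\phi\|_{L^4}=\|u\|_{L^4(\cD)}\le C$. By $E\jj E^*=\cG-\cG^*$, its
Duhamel formula from $t=0$ reads $\phi=EWz-2\lambda\cG\phi^3$. So
\eqref{eq:S} gives
\[
 \cS_\lambda Wz=z-\lambda\cN_{\cD_+}(u).
\]
Duhamel's formula on the cylinder gives
$Fz=z-\lambda\cN_{[0,\pi]\times S^3}(u)$, and therefore
\[
 WFz=z-\lambda\cN_{[0,\pi]\times S^3}(u)+\lambda\cN_{\zeta\cD_-}(u).
\]
Finally, $\zeta\cD_-=\{T<\pi,\ T+R>\pi\}$ is the complement of $\cD_+$ in
$[0,\pi]\times S^3$, up to a null set.
\end{proof}

\section{A resonance of order three}\label{sec:resonance}

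We find a homogeneous periodic solution with a resonant high mode, and bound
the cubic coefficient of the resonance from below. For the properties of
Jacobi's elliptic functions used here, see \cite[Chapter~22]{DLMF}.

\subsection{The homogeneous solution}
Fix $a=1/100$. For $A\in[a,2a]$, let $u_0(T)$ be the solution with constant
data $z_0=(A,0)$, and put $\varphi=\sqrt\lambda\,u_0$ and
$\alpha=\sqrt\lambda A$. Then $\ddot\varphi+\varphi+2\varphi^3=0$, so
\[
 \varphi(T)=\alpha\cn(\nu T,k),\qquad \nu^2=1+2\alpha^2,\qquad k=\alpha/\nu.
\]
In terms of the complete elliptic integrals $\mathrm K,\mathrm K'$, set
\[
 P=\frac{4\mathrm K}\nu=2\pi\bigl(1-\tfrac34\alpha^2+O(\alpha^4)\bigr),
 \qquad
 P'=\frac{2\mathrm K'}\nu=\log\frac1\lambda+O(1).
\]
Then $\varphi(T+P/2)=\varphi(T+iP')=-\varphi(T)$. The poles of $\varphi$ are
the translates of $T_*=iP'/2$ by $\frac P2\ZZ+iP'\ZZ$, and
\begin{equation}\label{eq:pole}
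 \varphi(T_*+s)=-i\nu\ds(\nu s,k)=-\frac is\bigl(1+O(s^2)\bigr)
\end{equation}
is odd in $s$. As $\lambda\to0$, the function $s\varphi(T_*+s)$ tends to
$-is/\sin s$ uniformly on $|s|\le1$. In particular, its Taylor coefficients
are bounded uniformly in $\lambda$.

Linearizing \eqref{eq:cylinder} at $u_0$ in the direction of $\mathcal Y_\ell$
gives the Lam\'e equation
\begin{equation}\label{eq:lame}
 \ddot v+(\ell^2+6\varphi^2)v=0.
\end{equation}
From now on, $\ell$ is the least odd integer with $\ell\ge1/(a^2\lambda)$.

\begin{lemma}\label{lem:resonance}
For every small $\lambda$ there is $A\in[a,2a]$ such that \eqref{eq:lame} has a
solution with
\[
 v(T+P/2)=\rho\,v(T),\qquad\rho=e^{i\pi/3},
 \qquad \ell^2|v(0)|^2+|\dot v(0)|^2=1.
\]
\end{lemma}

\begin{proof}
In the variables $(\ell v,\dot v)$, the monodromy over $[0,P/2]$ is a rotation
by $\ell P/2$, up to an error $O(\lambda/\ell)$. As $A$ goes from $a$ to $2a$,
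this angle changes by $\frac94\pi\ell\lambda a^2+O(\lambda)>2\pi$. The trace
therefore takes the value $1$ for some $A$. The determinant is $1$, so the
eigenvalues are then $e^{\pm i\pi/3}$.
\end{proof}

\subsection{The resonant coefficient}
Fix these $A$ and $v$. Since $\rho^3=-1$, the function $\varphi v^3$ has
period $P/2$.

\begin{proposition}[Nonvanishing of the resonance]\label{prop:melnikov}
For all small $\lambda$,
\[
 \mathcal M:=\int_0^{P/2}\varphi\,v^3\,dT
 \qquad\text{satisfies}\qquad
 |\mathcal M|\ge\lambda^{C/\lambda}.
\]
\end{proposition}

\begin{proof}
We first solve \eqref{eq:lame} near the pole. With $s=T-T_*$, it reads
\[
 v''=\Bigl(\frac6{s^2}-\ell^2+\sum_{j\ge0}e_js^{2j}\Bigr)v,
 \qquad |e_j|\le C.
\]
There is an odd solution $v_o=s^3+\cdots$ and an even solution
$v_e=s^{-2}\sum_{j\ge0}c_js^{2j}$, where $c_0=1$ and
\[
 2j(2j-5)\,c_j=-\ell^2c_{j-1}+\sum_{i=0}^{j-1}e_i\,c_{j-1-i}.
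\]
Hence
\[
 c_1=\frac{\ell^2}6+O(1),\qquad
 c_2=\frac{\ell^4}{24}+O(\ell^2),\qquad
 c_3=-\frac{\ell^6}{144}+O(\ell^4).
\]
Together with \eqref{eq:pole}, this gives
\begin{equation}\label{eq:residue}
 \Res_{T_*}(\varphi v_e^3)
 =-i\,(3c_3+6c_1c_2+c_1^3)+O(\ell^4)
 =-\frac{11i}{432}\,\ell^6+O(\ell^4).
\end{equation}
Write $v=\beta v_e+\beta'v_o$. The function $\varphi v_e^2v_o$ is even in $s$,
while $\varphi v_ev_o^2$ and $\varphi v_o^3$ are regular. So the residue of
$\varphi v^3$ is $\beta^3$ times \eqref{eq:residue}.

No logarithms occur at any pole, so all solutions of \eqref{eq:lame} are
meromorphic on $\CC$. The translations by $P/2$ and $iP'$ are commuting
operators on the solution space, and the first has simple eigenvalues. Thus
$v(T+iP')=\rho'v(T)$ for some $\rho'$. Integrate $\varphi v^3$ around the
rectangle with vertices $\pm P/4$ and $\pm P/4+iP'$. The vertical sides
cancel, and $T_*$ is the only pole inside. We obtain
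\begin{equation}\label{eq:contour}
 (1+\rho'^3)\,\mathcal M=2\pi i\,\beta^3\Res_{T_*}(\varphi v_e^3).
\end{equation}

It remains to bound $|\rho'|$ and $1/|\beta|$. Consider the path consisting of
$[0,P/2]$ and $[0,iP']$, with the part $|s|<1/\ell$ replaced by a half-circle.
On this path $|\varphi|\le C\ell$. This follows from \eqref{eq:pole} and the
fact that $|\varphi|$ increases toward $T_*$ along $[0,iP']$. By Gronwall's
inequality, the size $|w|+|\dot w|/\ell$ of any solution $w$ changes along the
path by a factor of at most $e^{C\ell P'}\le\lambda^{-C/\lambda}$. In
particular, $|\rho'|\le\lambda^{-C/\lambda}$.

The recursion for $c_j$ shows that $v_e$ has size $O(\ell^2)$ on
$|s|=1/\ell$. So $v_e$ has size at most $\lambda^{-C/\lambda}$ at $T=0$ and at
$T=P/2$. Now $2\beta v_e(T)=v(T)+v(2T_*-T)$, and the second summand has
multiplier $\bar\rho$ under translation by $P/2$. Therefore
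\[
 2\beta\bigl(v_e(T+P/2)-\bar\rho\,v_e(T)\bigr)=(\rho-\bar\rho)\,v(T).
\]
Evaluating this identity and its derivative at $T=0$ gives
$|\beta|\ge\lambda^{C/\lambda}$. The claim follows from \eqref{eq:residue} and
\eqref{eq:contour}.
\end{proof}

\section{Divergence of the scattering Magnusian}\label{sec:proofs}

We show that an almost conserved function would force $\mathcal M$ to be
small. We then restore the masses and the other fields, and prove the theorems
of Section~\ref{sec:scattering}.

\subsection{The massless obstruction}
Let $\Gamma=\{\Phi^0_T(A,0):a\le A\le2a,\ T\in\RR\}$. This is a compact subset
of $B_{1/10}\setminus\{0\}$ that does not depend on $\lambda$.

\begin{proposition}\label{prop:massless}
For every $M\ge1$ there are $C,\lambda_0>0$ with the following property. For
$0<\lambda<\lambda_0$ there is a compact set $\cK\subset B_{1/2}$ such that
\[
 \sup_\cK|f\circ\cS_\lambda-f|\ge\lambda^{C/\lambda}
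\]
whenever $\|f\|_{C^3(B_1)}\le M$ and $df(\psi)\psi\ge1/M$ on $\Gamma$.
\end{proposition}

\begin{proof}
Let $Y=(2\pi^2)^{-1/2}\sin(\ell R)/\sin R\in\mathcal Y_\ell$. This is the
$L^2$-normalized character of the $\ell$-dimensional representation of
$SU(2)=S^3$. As $\ell$ is odd, the tensor cube of this representation contains
the trivial one exactly once. Hence $\int Y^3=(2\pi^2)^{-1/2}=:\gamma_3$.

For $p\in\RR^2$ put $y_p=(p_1Y/\ell,\,p_2Y)$, so that
\[
 \|y_p\|_\cE^2=|p|^2,\qquad \|y_p\|_\cH^2=|p|^2/\ell.
\]
Let $z_0$ be given by Lemma~\ref{lem:resonance}, and set
\begin{gather*}
 Z=\{z_0+y_p:|p|\le1/10\},\\
 \cK=\{WF^j\Phi_T\gamma z:j\in\{0,1\},\ 0\le T\le3P,\ \gamma\in O(4),\ z\in Z\}.
\end{gather*}
Write $\epsilon=\sup_\cK|f\circ\cS_\lambda-f|$. We may assume that
$\epsilon\le10^{-4}$. All constants below depend only on $M$.

\emph{Step 1: averaging.} For $\|z\|_\cE<1/3$, define
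\[
 I(z)=\frac1{2\pi}\int_0^{2\pi}\!\!\int_{O(4)}f(W\Phi_t\gamma z)\,d\gamma\,dt,
\]
where $d\gamma$ is normalized Haar measure. The integrands are uniformly
bounded in $C^3$. So $I$ is $O(4)$-invariant and of class $C^2$ with Lipschitz
second derivative, with bounds independent of $\lambda$.
Lemma~\ref{lem:conjugacy} gives $W\Phi_{2\pi}=\cS_\lambda^2W$, and hence
\[
 I(\Phi_Tz)-I(z)=\frac1{2\pi}\int_0^T\!\!\int_{O(4)}
 (f\circ\cS_\lambda^2-f)(W\Phi_t\gamma z)\,d\gamma\,dt.
\]
Consequently,
\begin{equation}\label{eq:almost}
 |I(\Phi_Tz)-I(z)|\le T\epsilon\qquad(z\in Z,\ 0\le T\le3P).
\end{equation}

\emph{Step 2: derivatives at $z_0$.} Since $W\Phi_t=\Phi^0_t+O(\lambda)$, the
hypothesis on $\Gamma$ gives $dI(z_0)z_0\ge1/M-O(\lambda)$. So
\[
 \kappa:=\frac{dI(z_0)z_0}{dH(z_0)z_0}
\]
lies between two positive constants. Put $\tilde I=I-\kappa H$, which again
satisfies \eqref{eq:almost}. The functional $d\tilde I(z_0)$ is
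$O(4)$-invariant, so it is determined by its restriction to the plane of
constant data. It vanishes on $z_0=(A,0)$. By \eqref{eq:almost}, it is
$O(\epsilon)$ on the flow direction $(0,-A-2\lambda A^3)$. Thus
\begin{equation}\label{eq:first}
 \|d\tilde I(z_0)\|\le C\epsilon.
\end{equation}

Let $B=d^2\tilde I(z_0)$ and $b(p,p')=B(y_p,y_{p'})$. The Hessian of $f$ is
bounded in the weaker norm of $\cH$, so
\[
 |d^2I(z_0)(y_p,y_p)|\le M\|y_p\|_\cH^2+C\lambda|p|^2\le C\lambda|p|^2.
\]
On the other hand, $d^2H(z_0)(y_p,y_p)\ge|p|^2$. For small $\lambda$ it
follows that
\begin{equation}\label{eq:definite}
 b(p,p)\le-\tfrac12\kappa|p|^2.
\end{equation}
The $\mathcal Y_j$ are inequivalent, absolutely irreducible representations of
$O(4)$, and $B$ is invariant. By Schur's lemma, $B(y_p,\cdot)$ vanishes on the
orthogonal complement of the plane $\{y_{p'}:p'\in\RR^2\}$.

\emph{Step 3: the cubic term.} Since $\rho^6=1$, all solutions of
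\eqref{eq:lame} have period $3P$. Hence, for $|p|\le1$ and $|s|\le1/10$,
\[
 \Phi_{3P}(z_0+sy_p)=z_0+sy_p+s^2Q(p)+O(s^3),
\]
where $Q$ is quadratic and uniformly bounded. Let $y_{q(p)}$ be the projection
of $Q(p)$ to the plane above. Taylor's formula and \eqref{eq:first} give
\[
 \tilde I\bigl(\Phi_{3P}(z_0+sy_p)\bigr)-\tilde I(z_0+sy_p)
 =s^3\,b\bigl(p,q(p)\bigr)+O(\epsilon+s^4).
\]
The left side is $O(\epsilon)$ by \eqref{eq:almost}. Optimizing in $s$, we get
\begin{equation}\label{eq:cubic}
 |b(p,q(p))|\le C\epsilon^{1/4}\qquad(|p|\le1).
\end{equation}
This bounds the coefficients of a cubic form in two variables. It therefore
also holds for $p\in\CC^2$, with $b$ extended bilinearly.

\emph{Step 4: comparison with $\mathcal M$.} Take
$p=(\ell v(0),\dot v(0))$, so that $|p|=1$. Expanding \eqref{eq:cylinder} to
second order and projecting onto $Y$ gives $q(p)=(\ell w(3P),\dot w(3P))$,
where
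\[
 \ddot w+(\ell^2+6\varphi^2)w=-6\gamma_3\sqrt\lambda\,\varphi v^2,
 \qquad w(0)=\dot w(0)=0.
\]
The Wronskians of $w$ with $v$ and $\bar v$ yield
\begin{align*}
 \det(p,q(p))&=-36\gamma_3\ell\sqrt\lambda\,\mathcal M,\\
 \det(\bar p,q(p))&=-6\gamma_3\ell\sqrt\lambda\int_0^{3P}\varphi v^2\bar v\,dT=0.
\end{align*}
The last integral vanishes because translation by $P/2$ multiplies the
integrand by $-\rho$, a primitive cube root of unity. Thus $q(p)=\mu\bar p$
with $|\mu|\ge36\gamma_3\ell\sqrt\lambda\,|\mathcal M|$. By
\eqref{eq:definite},
\[
 |b(p,q(p))|=|\mu|\,|b(p,\bar p)|\ge c\,|\mathcal M|.
\]
Now \eqref{eq:cubic} and Proposition~\ref{prop:melnikov} give
$\epsilon\ge\lambda^{C/\lambda}$.
\end{proof}

\subsection{Masses and several fields}\label{subsec:masses}
We return to general $V$ and $m$, and display the dependence on $m$.

\begin{lemma}\label{lem:massless-limit}
Fix a small $\lambda$. As $m\to0$, we have $\cS^m_\lambda\to\cS^0_\lambda$ and
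$\chi_1^m\to\chi_1^0$ uniformly on compact subsets of $B_1$.
\end{lemma}

\begin{proof}
The maps are uniformly Lipschitz, and the contraction in \eqref{eq:S} is
uniform in $m$. It therefore suffices to show that $E_m$, $E_m^*$ and $\cG_m$
converge strongly. By uniform boundedness we may test on data $b(x)$ and
sources $h(t)b(x)$, with $\hat b\in C_c^\infty(\RR^3\setminus\{0\})$ and
$h\in C_c^\infty(\RR)$. Convergence of $E_m^*$ is then clear, and so is
convergence of $E_m$ and $\cG_m$ on bounded time intervals.

For the tails, note that $\|e^{-itD}b\|_\infty\le C/|t|$ uniformly for
$m\le1$, and likewise with $D^{-1/2}b$ or $D^{-1}b$ in place of $b$. For
$|x|\le c|t|$ this follows by radial integration by parts, and for
$|x|\ge c|t|$ by stationary phase on the sphere. The $L^2$ norm is conserved,
so $\|e^{-itD}b\|_4^4\le C/t^2$, which is integrable at infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
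Let $e$ maximize $V$ on the unit sphere. After rescaling $V$ and $\lambda$, we
may assume $V(e)=1/2$. Then $\nabla V(\phi e)=2\phi^3e$. So $\cS^0_\lambda$
preserves the subspace of data proportional to $e$, and there it is the map
of Proposition~\ref{prop:massless}. We regard $\Gamma$ and $\cK$ as subsets of
this subspace, and put $\eta=\min_\Gamma\chi_1^0>0$.

The unitary dilation $\delta_r\psi(x)=r^{-3/2}\psi(x/r)$ satisfies
\[
 \cS^m_\lambda\,\delta_r=\delta_r\,\cS^{rm}_\lambda,
 \qquad \chi_1^m\circ\delta_r=\chi_1^{rm}.
\]
Let $\|f-\chi_1^m\|_{C^3(B_1)}\le\eta$ and $f_r=f\circ\delta_r$. The $C^3$
norm of $f_r$ is at most $\|\chi_1^m\|_{C^3(B_1)}+\eta$. For small $r$,
Lemma~\ref{lem:massless-limit} gives
\[
 df_r(\psi)\psi\ge4\chi_1^{rm}(\psi)-\eta\ge\eta\qquad(\psi\in\Gamma).
\]
Proposition~\ref{prop:massless} thus applies, with $M$ independent of $f$ and
$r$. Therefore
\[
 \sup_{B_{1/2}}|f\circ\cS^m_\lambda-f|
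 \ge\sup_\cK|f_r\circ\cS^{rm}_\lambda-f_r|
 \ge\lambda^{C/\lambda}-M\sup_\cK\|\cS^{rm}_\lambda-\cS^0_\lambda\|.
\]
The last term tends to zero as $r\to0$.
\end{proof}

\subsection{Nonexistence and growth}

\begin{proof}[Proof of Theorem~\ref{thm:no-generator}]
Suppose that $f$ exists. By \eqref{eq:S-bounds}, the function
$r^{-4}f(r\psi)$ is invariant under $\cS_{\lambda r^2}$. As $r\to0$, it tends
to $\chi_1$ in $C^3(B_1)$, contradicting Theorem~\ref{thm:defect}. A
Hamiltonian as in the last assertion is invariant under its time-one map.
Comparing the cubic terms of that map and of $\cS_\lambda$ shows that its
quartic term is $\lambda\chi_1$, so the first assertion applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Only $j\le n$ contributes to the coefficient of $\lambda^n$ in
\eqref{eq:generator}. For complex $|\lambda|\le c/n$ and $k\le n$, the iterate
$\cS_\lambda^k$ is bounded by $2$ on the unit ball, by \eqref{eq:S-bounds}.
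Cauchy's estimate bounds $\nabla\chi_n$ there by $2^{n+2}(n/c)^n$. This proves
the upper bound.

Replacing $V$ by $-V$ multiplies $\chi_n$ by $(-1)^n$, so for the lower bound
we may assume that Theorem~\ref{thm:defect} applies. By polarization,
$|\chi_n|\le C_0^n\|\chi_n\|$ on the complex ball of radius $2$. Suppose that
the lower bound fails for every $c$. Then, for each $\delta>0$,
\[
 C_0^n\|\chi_n\|\le(\delta n/\log n)^n\qquad\text{for all large }n.
\]
For large $N$ put
\[
 \varrho=\frac{\log N}{2\delta N},\qquad
 f_\mu=\sum_{n=1}^N\mu^{n-1}\chi_n\qquad(|\mu|\le\varrho).
\]
For large $n\le N$, the $n$th summand is at most $\varrho(\delta n)^22^{2-n}$
on that ball. Thus $f_\mu=\chi_1+O(\varrho)$ there, and by Cauchy's estimates
also in $C^3(B_1)$.

For $\psi\in B_{1/2}$, the function
$\mu\mapsto f_\mu(\cS_\mu\psi)-f_\mu(\psi)$ is therefore holomorphic and
bounded by $1$ on $|\mu|\le\varrho$. It vanishes to order $N$ at $\mu=0$,
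since $\chi\circ\cS_\mu=\chi$. By Schwarz's lemma, its modulus is at most
$e^{-N}$ at $\mu=\lambda:=\varrho/e$. Theorem~\ref{thm:defect} now gives
\[
 e^{-N}\ge\lambda^{C/\lambda}=\exp\bigl(-(2eC\delta+o(1))N\bigr),
\]
which is false if $2eC\delta<1$.

Finally, let $s<1$ and $K\ge1$. Suppose that the closed set
\[
 \{\psi:|\chi_n(\psi)|\le K^nn^{sn}\text{ for all }n\}
\]
contains a ball $\psi_0+B_r$. The polynomial $t\mapsto\chi_n(\psi_0+t\psi)$
has leading coefficient $\chi_n(\psi)$. A monic polynomial of degree $k$ has
maximum modulus at least $(l/4)^k$ on any interval of length $l$, by
Chebyshev's theorem. Hence $\|\chi_n\|\le(2/r)^{2n+2}K^nn^{sn}$, contrary to
the lower bound. These sets are thus nowhere dense, and Baire's theorem proves
the last assertion.
\end{proof}

\begin{remark}[Sharpness]
The upper bound and the same truncation, with $N$ a small multiple of
$1/\lambda$, produce a function $f=\chi_1+O(\lambda)$ with
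$|f\circ\cS_\lambda-f|\le e^{-c/\lambda}$. So Theorem~\ref{thm:defect} is
optimal up to a logarithm in the exponent.
\end{remark}

\begin{remark}[Loops]\label{rem:quantum}
A connected graph with $n$ quartic vertices and $L$ loops has $2n+2-2L$
external legs. In any scheme that defines the loop terms on a dense subspace
of $\cH$, the normal-ordered symbol of the $n$th term of the quantum Magnusian
is therefore $\chi_n$ plus a polynomial of lower degree. By Chebyshev's
theorem along rays, its supremum on the unit ball is at least
$2^{-2n-2}\|\chi_n\|$. Loop corrections cannot cancel the divergence.
\end{remark}

\section{Graph coefficients of combs}\label{sec:combs}

We now attach a Magnus coefficient to every weighted tree. We bound it from
below first for paths and then for combs. From here on the time interval is
$[0,1]$, and $\bar a=\int_0^1a(t)\,dt$.

\subsection{Weighted trees}
Let $\tau$ be a finite tree with a bounded measurable weight
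$a_v:[0,1]\to\RR$ at each vertex. Consider the algebra with generators $p_v$
and relations $p_v^2=0$, in which $p_v$ and $p_w$ anticommute if $v,w$ are
adjacent and commute otherwise. For a subtree $S$, put
$\xi_S=\frac12\prod_{v\in S}p_v$, with the factors in some fixed order. Two
disjoint subtrees are joined by at most one edge, so
\begin{equation}\label{eq:bracket}
 [\xi_S,\xi_{S'}]=
 \begin{cases}
  \pm\xi_{S\cup S'},&\text{if $S,S'$ are disjoint and adjacent},\\
  0,&\text{otherwise}.
 \end{cases}
\end{equation}
The $\xi_S$ form a basis of a nilpotent Lie algebra. Its $\ell^1$ norm
satisfies $\|[\xi,\xi']\|\le\|\xi\|\,\|\xi'\|$. The Magnus series of
$A(t)=\sum_va_v(t)\xi_{\{v\}}$ terminates, and we write its sum as
\[
 \Omega=\sum_Sm(S)\,\xi_S.
\]
Up to sign, $m(S)$ depends only on the weighted tree $S$, and
$m(\{v\})=\bar a_v$.

\subsection{Paths}

\begin{definition}\label{def:nonstatic}
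A pair $(J,g)$ of weights is \emph{non-static} if $J$ does not change sign,
$\bar J\ne0$, and
\[
 \hat g_k:=\int_0^1g(t)\,e^{2\pi ikx(t)}\,dt\ne0
 \quad\text{for some }k\in\ZZ\setminus\{0\},
\]
where $x(t)=\bar J^{-1}\int_0^tJ$.
\end{definition}

If $J>0$, the condition says that $g/J$ is not almost everywhere constant. It
also holds if $J\ge0$ is supported in $[0,\frac12]$, $g$ is supported in
$[\frac12,1]$, and $\bar J\bar g\ne0$.

Let $K_N$ be the path with an odd number $N$ of vertices and weights
$J,g,J,\dots,g,J$. The next lemma is a variant of results in \cite{LS,BGW},
where the integrals $\hat g_k$ appear; compare also the isospectrality method
of \cite{Bog}.

\begin{lemma}\label{lem:path}
If $(J,g)$ is non-static, then $|m(K_N)|\ge c^N$ for infinitely many odd $N$.
\end{lemma}

\begin{proof}
Let $M(z)$ be the time-one evolution generated by
$z\left(\begin{smallmatrix}0&J\\g&0\end{smallmatrix}\right)$. It is entire of
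exponential type, with determinant $1$. Put $\Omega(z)=\log M(z)$ near $z=0$.
For a path with its natural order, \eqref{eq:bracket} is represented by the
matrix units $\xi_{[i,j]}\mapsto E_{i,j+1}$. Comparing matrix entries in
\eqref{eq:MPS} gives
\[
 \Omega_{12}(z)=\sum_{N\text{ odd}}m(K_N)\,z^N.
\]
Suppose that the lemma fails, so that $\Omega_{12}$ is entire.

Put $\mu=-\det\Omega$ and $\Delta=\frac12\tr M$. Since $\Omega$ is traceless,
\[
 \Delta=\cosh\sqrt\mu,\qquad \mu\,M_{12}^2=\Omega_{12}^2\,(\Delta^2-1).
\]
As $M_{12}=\bar Jz+\cdots$ is not identically zero, $\mu$ is meromorphic on
$\CC$. A pole of $\mu$ would be an essential singularity of $\Delta$, so $\mu$
is entire. Moreover, $\sinh|\re\sqrt\mu|\le|\Delta|$ gives
$\re\mu\le C(1+|z|)^2$. By the Borel--Carath\'eodory theorem, $\mu$ is a
polynomial of degree at most $2$. Hence $\mu=\bar J\bar gz^2$, and the
coefficient of $z^4$ in $\tr M$ is $\bar J^2\bar g^2/12$.

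The Dyson series gives for the same coefficient
\[
 \frac{\bar J^2}2\int_0^1\!\!\int_0^1g(s)g(t)\,b\bigl(x(t)-x(s)\bigr)\,ds\,dt,
 \qquad b(y)=|y|(1-|y|).
\]
For $|y|\le1$ we have
$b(y)=\frac16-\sum_{k\ne0}e^{2\pi iky}/(2\pi^2k^2)$. The coefficient is
therefore
\[
 \frac{\bar J^2\bar g^2}{12}
 -\bar J^2\sum_{k\ne0}\frac{|\hat g_k|^2}{4\pi^2k^2}.
\]
Thus $\hat g_k=0$ for all $k\ne0$, a contradiction.
\end{proof}

\subsection{Combs}

\begin{definition}
An \emph{$(L,r)$-comb} over $(J,g)$ is an infinite weighted tree of the
following form. Its \emph{spine} is a two-sided infinite path with weights
alternately $J$ and $g$. A path with $r$ further vertices, called a
\emph{tooth}, is joined by one end to every $L$th vertex of the spine. All
teeth carry the same sequence of weights, and each of these weights has
nonzero mean.
\end{definition}

\begin{proposition}[Amplification by teeth]\label{prop:comb}
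For an $(L,r)$-comb over a non-static pair,
\[
 \limsup_{|S|\to\infty}\frac{\log|m(S)|}{|S|\log|S|}\ge\frac r{r+L},
\]
where $S$ runs over its finite subtrees.
\end{proposition}

\begin{proof}
Suppose instead that $|m(S)|\le C^{|S|}|S|^{s|S|}$ for all $S$, where
$0<s<r/(r+L)$. By Lemma~\ref{lem:path}, there are arbitrarily long segments
$K$ of the spine with $|K|=N$ and $|m(K)|\ge c^N$. Let $\tau$ consist of $K$
and its $p$ teeth, and work in the Lie algebra of $\tau$. Put
\[
 \kappa=\frac r{r+L}-s,\qquad j=\lceil N^{1-\kappa}\rceil.
\]

Extend the weights periodically in time. Let $U(t)$ be the evolution generated
by all vertices of $\tau$, and $U_0(t)$ the evolution generated by the teeth
alone. For integers $k\ge0$ we have $U(k)=e^{k\Omega}$ and $U_0(k)=e^{kB}$.
Here $B$ is a sum of $p$ commuting elements, one for each tooth, and
$\|B\|\le CN$. We estimate in two ways the polynomial
\[
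 Q(x)=\text{coefficient of $\xi_\tau$ in }e^{-x\ad B}\,\Omega.
\]

Each application of $\ad B$ adds at least one tooth vertex and no spine
vertex. Thus $\deg Q\le rp$. The coefficient of $x^{rp}$ arises by starting
from $\xi_K$ and adding one vertex at a time. It equals
$\pm m(K)(\prod_v\bar a_v/r!)^p$, where $v$ runs over one tooth. Chebyshev's
theorem gives
\begin{equation}\label{eq:Q-lower}
 \max_{[0,j]}|Q|\ge c^Nj^{rp}.
\end{equation}

For the upper estimate, put $U_1=U_0^{-1}U$. Since $U(k)$ commutes with
$\Omega$, we have $e^{-k\ad B}\Omega=\Ad_{U_1(k)}\Omega$. Let $\Pi$ be the
coordinate projection onto the span of the $\xi_S$ with $S\supseteq K$. For
$0\le x\le1$ it follows that
\begin{equation}\label{eq:Q-upper}
 |Q(k+x)|\le e^{\|B\|}\sum_{S\subseteq\tau}|m(S)|\,
 \bigl\|\Pi\Ad_{U_1(k)}\xi_S\bigr\|.
\end{equation}
The generator of $U_1$ is $\sum_{v\in K}A_v(t)$, where
$A_v=a_v\Ad_{U_0^{-1}}\xi_{\{v\}}$. Every subtree occurring in $A_v$ meets $K$
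exactly in $v$. For $t\le j$, we have $\|A_v(t)\|\le Cj^r$ if $v$ carries a
tooth, and $\|A_v(t)\|\le C$ otherwise.

Fix $S$. Let $b=|S\cap K|$, and let $p_S$ be the number of vertices of
$S\cap K$ that carry a tooth. In the Dyson expansion of
$\Pi\Ad_{U_1(k)}\xi_S$, each of the $N-b$ missing spine vertices must be added
exactly once. By \eqref{eq:bracket}, there are at most two choices at each
step. Hence, for $k\le j$,
\[
 \bigl\|\Pi\Ad_{U_1(k)}\xi_S\bigr\|
 \le C^N\frac{j^{N-b}}{(N-b)!}\,j^{r(p-p_S)}
 \le C^N\Bigl(\frac jN\Bigr)^{N-b}j^{r(p-p_S)}.
\]
There are at most $C^N$ subtrees of $\tau$. So \eqref{eq:Q-lower} and
\eqref{eq:Q-upper} show that some $S$ satisfies
\[
 |m(S)|\ge c^N\Bigl(\frac Nj\Bigr)^{N-b}j^{rp_S}.
\]
Now $|p_S-b/L|\le1$ and $|S|\le b+r(p_S+1)$. Comparing with the assumed bound
on $m(S)$, we get
\[
 N^{\kappa(N-b)+(1-\kappa)rb/L}\le C^NN^{s(1+r/L)b}.
\]
By the choice of $\kappa$, we have $(1-\kappa)r/L-s(1+r/L)=\kappa$. Thus
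$N^{\kappa N}\le C^N$, which fails for large $N$.
\end{proof}

\begin{remark}[Murua coefficients]\label{rem:murua}
Split the multilinear part of \eqref{eq:MPS} according to the orientation $G$
of $S$ induced by the vertex times. Reordering the $p_v$ produces one sign per
edge, so the sum over $\sigma$ is the acyclic master formula of \cite{Hopf} at
$\boldsymbol\beta=\mathbf0$. With $\theta$ the step function, this gives
\[
 m(S)=\sum_G\pm\,\omega_c(G)\int_{[0,1]^S}
 \prod_{v\to w}\theta(t_w-t_v)\prod_va_v(t_v)\,dt_v.
\]
Give the two color classes of a $(2,r)$-comb the weights
$2\cdot\mathbf1_{[0,1/2]}$ and $2\cdot\mathbf1_{[1/2,1]}$. Only one
orientation survives, and its integral is $1$. Hence, for each $\delta>0$,
infinitely many directed trees of valence at most three, with every vertex a
source or a sink, satisfy $|\omega_c(G)|\ge(|G|!)^{1-\delta}$.
\end{remark}

\section{Floquet--Magnus expansion}\label{sec:floquet}

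We realize the numbers $m(S)$ as coefficients of individual Pauli strings.
No other term of the same order can then cancel them.

\subsection{Drives and rigid sets}
A \emph{drive} on $\ZZ^d$ is a translation-invariant formal sum
$H(t)=\sum_va_v(t)P_v$. The \emph{terms} $P_v$ are distinct Pauli strings of
bounded diameter, and the $a_v$ are bounded measurable real functions. We take
$A=-iH$ in \eqref{eq:MPS} and define $[\Omega_n]$ and $\gs=\gs(H)$ as in
\eqref{eq:exponent}.

By Dynkin's theorem, each word in \eqref{eq:MPS} may be replaced by $1/n$ times
the corresponding right-nested commutator. The domain of integration has
volume $1/n!$. Therefore
\begin{equation}\label{eq:count}
 [\Omega_n]\le C^n\max_P\#\bigl\{(v_1,\dots,v_n):
 0\ne[P_{v_1},[\dots,P_{v_n}]\cdots]\in\CC P\bigr\},
\end{equation}
where $P$ runs over Pauli strings. There are at most $(Cn)^d$ choices for
$v_n$ and at most $Cn$ for each further term. This recovers the bound
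$\gs\le1$ of \cite{KMS}.

\begin{remark}[Operator norm]
On a large torus, $\Omega_n$ has the same coefficients as on $\ZZ^d$. Its
operator norm per site is at least $[\Omega_n]/(Cn)^d$. To see this, take the
expectation in the state proportional to $\prod_x(1+P_x)$, where the $P_x$ are
translates, at mutual distance of order $n$, of a string with maximal
coefficient. So $\gs>0$ also implies divergence in the operator norm per site.
\end{remark}

For a finite set $S$ of terms, write $P_S$ for their product. Call $S$
\emph{rigid} if the following holds: every list of $|S|$ terms, with
repetitions allowed, whose supports form a connected family and whose product
is proportional to $P_S$, is an ordering of $S$.

\begin{lemma}\label{lem:rigid}
Let $S$ be a rigid set of $n$ terms whose anticommutation graph is a tree.
Then $[\Omega_n]\ge2^{n-1}|m(S)|$.
\end{lemma}

\begin{proof}
A nested commutator of terms is a multiple of their product, and it vanishes
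unless their supports form a connected family. By rigidity, only the part of
$\Omega_n$ that uses each term of $S$ once contributes to $P_S$. This part is
computed from the commutation relations alone, which are those of
$p_v=2\xi_{\{v\}}$. It equals $\pm(-i)^n2^{n-1}m(S)P_S$.
\end{proof}

\subsection{Ising and XYZ models}
Consider the drives
\begin{align*}
 H_{\mathrm{Ising}}&=J(t)\sum_{\langle xy\rangle}Z_xZ_y
   +g(t)\sum_xX_x+h(t)\sum_xZ_x,\\
 H_{\mathrm{XYZ}}&=\sum_{\langle xy\rangle}
   \bigl(J(t)X_xX_y+g(t)Y_xY_y+J'(t)Z_xZ_y\bigr)
   +\sum_x\mathbf h(t)\cdot(X_x,Y_x,Z_x).
\end{align*}

\begin{theorem}[Divergence of the Floquet--Magnus expansion]\label{thm:lattice}
Let $(J,g)$ be non-static.
\begin{enumerate}
\item If $d=1$ and $\bar h\ne0$, then $\gs(H_{\mathrm{Ising}})\ge1/7$.
\item If $d\ge2$, then both drives have $\gs\ge1/5$, for arbitrary
$h,J',\mathbf h$. If also $\bar g\ne0$, then both have $\gs=1$.
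\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:comb} and Lemma~\ref{lem:rigid}, it suffices to find
terms whose anticommutation graph is a suitable comb and whose finite subtrees
are rigid.

\emph{The Ising chain.} Take all $X_x$ and $Z_xZ_{x+1}$ as the spine, and the
$Z_x$ with $x\in3\ZZ$ as teeth. This is a $(6,1)$-comb. Let $S$ be a finite
subtree. If $X_x\in S$, then $P_S$ acts at $x$ as $X$ or $Y$. If
$X_x\notin S$, then at most one term of $S$ touches $x$, because $S$ is
connected. So $P_S$ acts nontrivially at every site touched by $S$.

A competing list must therefore contain each $X_x\in S$. By connectedness it
must also contain each bond of $S$. Remove one copy of each of these terms. The
number of remaining terms equals the number of teeth in $S$, and their product
is proportional to the product of these teeth. No term touches two tooth
sites, so each tooth site $x$ is touched by exactly one remaining term, which
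is $Z_x$ or a bond. It cannot be a bond: the tooth sites are at distance at
least three, so nothing could cancel its other end. Thus $S$ is rigid.

\emph{The Ising model with $d\ge2$.} In a coordinate plane, let $\mathcal T$
consist of the sites $(x,0)$ and $(2x,y)$, with $x\in\ZZ$ and $y\ge1$. The
subgraph of $\ZZ^d$ induced on $\mathcal T$ is a tree. Take $X$ on its sites
and $ZZ$ on its bonds. Truncating the columns gives a $(4,r)$-comb with tooth
weights $J,g,J,\dots$. We may take $r=1$ in all cases, and any $r$ if
$\bar g\ne0$.

Let a finite subtree $S$ touch $k$ sites, so that it contains $k-1$ bonds. As
before, $P_S$ acts nontrivially at all these sites, and a competing list
contains each $X_x\in S$. Its other $k-1$ terms must connect the $k$ sites.
They are therefore the bonds of a spanning tree of the induced subgraph. That
subgraph is itself a tree, so $S$ is rigid.

\emph{The XYZ model.} Put $XX$ and $YY$ alternately on the horizontal bonds of
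$\mathcal T$. Do the same in each column, starting with $XX$. The lowest bond
of a column anticommutes with exactly one horizontal bond, which has type
$YY$. We obtain a $(2,r)$-comb, for the same values of $r$.

The terms of a subtree $S$ that touch a given site are one bond, two bonds of
different types, or three bonds of types $XX,XX,YY$. So $P_S$ acts
nontrivially at all $|S|+1$ sites touched by $S$. A competing list of $|S|$
terms must then occupy the same bonds, once each. Their types are determined
by $P_S$, working inward from the leaves. Thus $S$ is rigid.

Finally, if $\bar g\ne0$, letting $r\to\infty$ gives $\gs\ge1$ for both models.
\end{proof}

\begin{corollary}[Kicked Ising dichotomy]\label{cor:kicked}
For the Floquet operator \eqref{eq:kicked}, the series
$\sum_n[\Omega_n]\lambda^n$ has a positive radius of convergence if and only
if either $J_0g_0=0$, or $d=1$ and $h_0=0$. In the other cases $\gs\ge1/7$ for
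$d=1$, and $\gs=1$ for $d\ge2$.
\end{corollary}

\begin{proof}
Take $(J,h)=(2J_0,2h_0)$ on the first half of the period and $g=2g_0$ on the
second half, with all three zero elsewhere. The divergent cases follow from
Theorem~\ref{thm:lattice}.

If $g_0=0$, all terms commute. If $J_0=0$, all nested commutators are
supported on one site. If $d=1$ and $h_0=0$, induction shows that a nonzero
nested commutator is proportional to the product over a segment of the spine.
In each case a nested commutator anticommutes with at most four terms, so
\eqref{eq:count} gives $[\Omega_n]\le C^n$.
\end{proof}

\subsection{Generic drives}
We pass from one drive to almost all drives by the polynomial argument that
P\'erez-Marco used for Birkhoff normal forms \cite{PM}.

\begin{corollary}[Generic divergence]\label{cor:generic}
Let $\mathcal V$ be a finite-dimensional real vector space of drives, and let
$H_*\in\mathcal V$. Then $\gs(H)\ge\gs(H_*)$ for almost every
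$H\in\mathcal V$.

In particular, for almost every pair $H_0,H_1$ of translation-invariant
nearest-neighbor spin-$\frac12$ Hamiltonians on $\ZZ^d$, including on-site
fields, both the drive $H_0+\cos(2\pi t)H_1$ and the two-step drive $H_0,H_1$
have zero radius of convergence. They satisfy $\gs\ge1/7$ if $d=1$, and
$\gs=1$ if $d\ge2$.
\end{corollary}

\begin{proof}
Suppose that the first assertion fails. Then there are $s<\gs(H_*)$, a
constant $K$, a ball $\mathcal B\subset\mathcal V$ containing $H_*$, and a set
$\mathcal A\subset\mathcal B$ of positive measure on which
$[\Omega_n]\le K^nn^{sn}$ for all $n$. Each Pauli coefficient of $i\Omega_n$
is a real polynomial $q$ of degree at most $n$ on $\mathcal V$. The inequality
of Brudnyi and Ganzburg \cite{BrGa} states that
\[
 \sup_{\mathcal B}|q|\le
 \Bigl(\frac{4\dim\mathcal V\cdot|\mathcal B|}{|\mathcal A|}\Bigr)^n
 \sup_{\mathcal A}|q|.
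\]
Hence $\gs(H_*)\le s$, a contradiction. For the harmonic drives, take for
$H_*$ the Ising drive with $J=h=1$ and $g=1+\cos2\pi t$. For the two-step
drives, take the kicked Ising model with $J_0=g_0=h_0=1$.
\end{proof}

\end{document}
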